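\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\cent}{cent}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Idem}{Idem}
\DeclareMathOperator{\pr}{pr}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfK}{\mathbf{K}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\bfKinfty}{\mathbf{K}^{\infty}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
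\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title{The Wang sequence for Hecke algebras via blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hecke algebras, algebraic $K$-theory, Wang sequence, blocks.}
\subjclass[2020]{20C08, 19D35, 19D50}

\begin{document}

\begin{abstract}
  Let the totally disconnected group $G$ be an extension of $\IZ$ by a compact open
  subgroup $L$. Bartels and L\"uck showed that the $K$-groups of the Hecke algebras of $L$
  and $G$ are related by a Wang sequence and vanish in negative degrees. We give a short
  proof of their theorem in its full generality. The Hecke algebra of $L$ is the direct
  sum of its blocks, and the problem splits over the orbits of $G/L$ on the set of blocks.
  An infinite orbit is settled by Morita invariance, and a finite orbit by Quillen's
  theorems about Noetherian rings.
\end{abstract}

\maketitle

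%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:introduction}

Let $G$ be a td-group with a compact open normal subgroup $L$ such that $G/L \cong \IZ$.
Conjugation by a lift of a generator defines an automorphism $\phi$ of the Hecke algebra
$\calh(L)$. Bartels and L\"uck~\cite[Theorem~9.1]{BL-Hecke} proved that the non-connective
$K$-theory spectrum of $\calh(G)$ is the mapping torus of the map induced by $\phi$, that
the negative $K$-groups of $\calh(G)$ are zero, and hence that there is an exact sequence
\[
  \cdots \to K_1(\calh(G)) \to K_0(\calh(L)) \xrightarrow{\id - K_0(\phi)} K_0(\calh(L))
  \to K_0(\calh(G)) \to 0.
\]
This is the Farrell-Jones Conjecture for $\calh(G)$. They allow coefficients in any
regular ring containing $\IQ$, twisted by a $G$-action and by a character of a normal
subgroup $N$. We reprove their result as Theorem~\ref{the:Wang_sequence}. Their hypothesis
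that the centralizer of $N$ is open will not be needed.

The algebra $\calh(G)$ is the twisted Laurent ring $\calh(L)_{\phi}[t,t^{-1}]$. Over a
\emph{unital} regular Noetherian ring the Wang sequence for such extensions is classical,
see Farrell-Hsiang~\cite{FH}, Quillen~\cite[\S6]{Quillen}, Waldhausen~\cite{Wald78}, and
Grayson~\cite{Grayson}. The difficulty is that $\calh(L)$ need not even be a union of
$\phi$-invariant unital subrings. For instance, the shift on $L = \prod_{\IZ} \IZ/2$
preserves no proper open subgroup.

Bartels and L\"uck meet this difficulty by extending the classical theory from rings to
additive categories. Their proof rests on the twisted Bass-Heller-Swan decomposition of
L\"uck-Steimle~\cite{LS-BHS} and on the theory of regular additive categories and their
Nil-terms in~\cite{BL-Nil}. Kirstein-Kremer~\cite{KK} have since proved the decomposition
and a vanishing theorem for Nil-terms for stable $\infty$-categories, and
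T\"onies~\cite{Toenies} has treated reductive $p$-adic groups of rank one by an
$\infty$-categorical version of Waldhausen's method. Another way to reach non-unital rings
is Suslin's excision theorem, as in Ara-Brustenga-Corti\~nas~\cite[Section~3]{ABC}. There,
too, Nil-terms remain to be analyzed.

We show that the classical theory does not have to be extended at all. The ring $\calh(L)$
is the direct sum of its blocks, i.e., of its indecomposable unital direct factors. Blocks
are canonical, so $\phi$ permutes them, and we may treat one orbit at a time.
\begin{itemize}
\item The blocks in a finite orbit add up to a unital regular ring. This is the classical
  case;
\item For an infinite orbit the twisted Laurent ring is Morita equivalent to a single
  block, and the mapping torus is also the $K$-theory of that block.
\end{itemize}
This argument, given in Section~\ref{sec:blocks}, replaces the use of~\cite{LS-BHS}
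and~\cite{BL-Nil}. No Nil-term occurs. So that nothing is left implicit, we also derive
the classical case from Quillen's basic theorems in Section~\ref{sec:review}.

Sorting the blocks of a normal subgroup into orbits is the standard device of Clifford
theory~\cite{Clifford}. What is new here, as far as we know, is only its use for this
theorem. Lemmas~\ref{lem:Laurent} and~\ref{lem:central_idempotents} are due to Bartels and
L\"uck~\cite[Sections~5 and~7]{BL-Hecke}; we prove them by streamlined versions of their
arguments. We do not discuss the results on uniform regularity and faithful flatness,
which~\cite{BL-Hecke} provides for use in later papers.

\subsection{Conventions and notations}

\begin{itemize}
\item The term td-group stands for a Hausdorff topological group that is totally
  disconnected, locally compact, and second countable;
\item Rings are associative and may lack a unit. Modules are left modules. The arguments
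  work equally well for right modules;
\item A ring is \emph{regular} if it is unital and Noetherian and each finitely generated
  module has finite projective dimension. No uniform bound is required. A finite product
  of unital rings is regular if and only if each factor is.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hecke algebras}\label{sec:Hecke_algebras}

\subsection{The setup}\label{subsec:setup}

As in~\cite[Sections~2 and~5]{BL-Hecke} we fix the following data:
\begin{itemize}
\item A td-group $G$ with closed normal subgroups $N \subseteq L$ such that $L$ is open,
  $L/N$ is compact, and $G/L \cong \IZ$. Let $\pr \colon G \to Q = G/N$ be the projection,
  and let $g_0 \in G$ map to a generator of $G/L$;
\item A unital ring $R$ with $\IQ \subseteq R$, and a homomorphism
  $\rho \colon G \to \aut(R)$ whose kernel is open and contains $N$. We write
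  ${}^{g}r = \rho(g)(r)$;
\item A locally constant homomorphism $\omega \colon N \to \cent(R)^{\times}$ with
  $\omega(gng^{-1}) = \omega(n) = {}^{g}\omega(n)$ for $g \in G$ and $n \in N$;
\item A left Haar measure $\mu$ on $Q$ that is rational on compact open subgroups.
\end{itemize}
Conjugation in $Q$ preserves the compact open subgroup $L/N$ and therefore $\mu$. Hence
$\mu$ is also right invariant.

The \emph{Hecke algebra} $\calh(G) = \calh(G;R,\rho,\omega)$ consists of the locally
constant functions $s \colon G \to R$ whose support has compact image in $Q$ and which
satisfy $s(nx) = s(xn) = \omega(n)s(x)$ for $n \in N$ and $x \in G$. The product is
\begin{equation}\label{product}
  (s \cdot s')(x) = \int_{Q} s(y) \; {}^{y}s'(y^{-1}x) \, d\mu(yN).
\end{equation}
The integrand is a locally constant function of $yN$ with compact support, so the integral
is a finite sum. Substituting $y = xg'$ gives the formula
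in~\cite[Subsection~2.2]{BL-Hecke}. The functions supported in $L$ form the subring
$\calh(L) = \calh(L;R,\rho|_L,\omega)$.

\subsection{Discarding the kernel of $\omega$}\label{subsec:discarding}

The group $\ker(\omega)$ is closed and normal in $G$, acts trivially on $R$, and leaves
every $s \in \calh(G)$ invariant. Dividing $G$, $L$, and $N$ by it changes neither $Q$ nor
the Hecke algebras. So we assume from now on that $\omega$ is injective. Then \emph{$N$ is
  discrete and central in $G$}, because $\omega$ is locally constant and invariant under
conjugation.

\subsection{Twisted Laurent rings}

For an automorphism $\phi$ of a ring $A$, the ring
$A_{\phi}[t,t^{-1}] = \bigoplus_{n \in \IZ} At^n$ has the product
$(at^m)(a't^n) = a\phi^m(a')t^{m+n}$. For $s \in \calh(L)$ put
\begin{equation}\label{phi}
  \phi(s)(x) = {}^{g_0}s(g_0^{-1}xg_0).
\end{equation}
This defines a ring automorphism of $\calh(L)$, as one sees by substituting
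$y \mapsto g_0^{-1}yg_0$ in~\eqref{product}.

\begin{lemma}\label{lem:Laurent}
  The inclusion $i \colon \calh(L) \to \calh(G)$ extends to a ring isomorphism
  $\calh(L)_{\phi}[t,t^{-1}] \cong \calh(G)$.
\end{lemma}
\begin{proof}
  Send $st^n$ to the function $x \mapsto s(xg_0^{-n})$. This is an additive bijection,
  since the support of an element of $\calh(G)$ meets only finitely many of the open
  cosets $Lg_0^n$. By the right invariance of $\mu$, the product of the images of $st^m$
  and $s't^n$ takes at $x$ the value
  \[
    \int_Q s(y) \; {}^{yg_0^m}s'(g_0^{-m}y^{-1}xg_0^{-n}) \, d\mu(yN)
    = \bigl(s \cdot \phi^m(s')\bigr)(xg_0^{-m-n}). \qedhere
  \]
\end{proof}

\subsection{Central idempotents}

\begin{lemma}\label{lem:central_idempotents}
  Suppose that $R$ is regular. Then every $s \in \calh(L)$ lies in $e\calh(L)$ for some
  central idempotent $e \in \calh(L)$ such that the ring $e\calh(L)$ is regular.
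\end{lemma}
\begin{proof}
  Since $s$ is locally constant and $N$-equivariant and $L/N$ is compact, $s$ is right
  invariant under a compact open subgroup $U \subseteq L$. Shrink $U$ so that
  $U \cap N = \{1\}$ and $U \subseteq \ker(\rho)$. The subgroup $NU$ normalizes $U$ and
  has finite index in $L$. After intersecting the finitely many $L$-conjugates of $U$, we
  may therefore assume that $U$ is normal in $L$.

  For $g \in L$ let $u_g \in \calh(L)$ be the function that vanishes outside $gNU$ and
  satisfies $u_g(gnk) = \omega(n)/\mu(\pr(U))$ for $n \in N$ and $k \in U$. Put $e = u_1$.
  If $dk$ is the Haar probability measure on $U$, then~\eqref{product} gives for every
  $s' \in \calh(L)$
  \[
    (e \cdot s')(x) = \int_U s'(k^{-1}x)\,dk = \int_U s'(xk)\,dk = (s' \cdot e)(x),
  \]
  where the middle equality holds as $U$ is normal. So $e$ is a central idempotent, and
  $\Lambda = e\calh(L)$ is the ring of $U$-invariant functions. It contains $s$.

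  For $r \in R$ and $s' \in \Lambda$ the integrand defining $(ru_g \cdot s')(x)$ is
  constant on $gNU$ and zero elsewhere. Hence
  $(ru_g \cdot s')(x) = r \; {}^{g}s'(g^{-1}x)$. We obtain
  \begin{equation}\label{relations}
    ru_g \cdot r'u_h = (r \; {}^{g}r')\,u_{gh},
    \qquad u_{gnk} = \omega(n)^{-1}u_g,
  \end{equation}
  the second relation directly from the definition. Thus $R \cong Re$ is a unital subring
  of $\Lambda$, normalized by the units $u_g$. If $D$ is a set of representatives for the
  finite group $L/NU$, then $\{u_g \mid g \in D\}$ is an $R$-basis of $\Lambda$, since an
  element of $\Lambda$ is determined by its values on $D$. In particular $\Lambda$ is
  Noetherian.

  Resolve a finitely generated $\Lambda$-module by free $\Lambda$-modules. This is a free
  resolution of a finitely generated $R$-module, so some syzygy $V$ is $R$-projective. It
  remains to see that $V$ is $\Lambda$-projective, which is Maschke's argument. Let
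  $\sigma$ be an $R$-linear section of an epimorphism of $\Lambda$-modules $F \to V$.
  By~\eqref{relations} the map $\sigma_g = u_g \sigma u_g^{-1}$ is again an $R$-linear
  section, depends only on $gNU$, and satisfies $u_h\sigma_gu_h^{-1} = \sigma_{hg}$. Hence
  $|D|^{-1}\sum_{g \in D}\sigma_g$ is a $\Lambda$-linear section.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Algebraic $K$-theory and the assembly map}\label{sec:K-theory}

For a ring $A$ let $\calp(A)$ be the additive category whose objects are the idempotent
square matrices over $A$ and whose morphisms $p \to q$ are the matrices $x$ with
$pxq = x$. Matrices act on row vectors. This category is idempotent complete. For unital
$A$, the functor $p \mapsto A^np$ identifies it with the category of finitely generated
projective modules. Let $\bfKinfty(A)$ be the non-connective $K$-theory spectrum of
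$\calp(A)$ and put $K_n(A) = \pi_n(\bfKinfty(A))$. This is the definition
of~\cite[Section~4]{BL-Hecke}, as $\calp(A)$ is the category
$\Idem(\underline{A}_{\oplus})$ used there, up to passing to the opposite category, which
does not affect $K$-theory. We need two standard facts.

\begin{itemize}
\item[(K1)] The functors $K_n$ commute with finite products and with directed
  unions~\cite[Corollary~7.2]{LS-deloop}, and hence with direct sums of rings;
\item[(K2)] If $A$ is regular, then $K_n(A) = 0$ for $n \le -1$,
  see~\cite[page~154]{Rosenberg}. So $\bfKinfty(A)$ is then naturally weakly equivalent to
  the connective spectrum $\bfK(\calp(A))$.
\end{itemize}

Let $\phi$ be an automorphism of $A$. The mapping torus $\bfT(A,\phi)$ of
$\bfKinfty(\phi)$ comes with a long exact sequence
\begin{equation}\label{torus_sequence}
  \cdots \to K_n(A) \xrightarrow{\id - K_n(\phi)} K_n(A) \to \pi_n(\bfT(A,\phi))
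  \to K_{n-1}(A) \to \cdots.
\end{equation}
Let $i \colon A \to A_{\phi}[t,t^{-1}]$ be the inclusion. For $p \in \calp(A)$ the matrix
$\phi(p)t$ is an isomorphism $\phi(p) \to p$ in $\calp(A_{\phi}[t,t^{-1}])$ with inverse
$pt^{-1}$, and it is natural in $p$. It yields a homotopy from $\bfKinfty(i \circ \phi)$
to $\bfKinfty(i)$ and thus an extension of $\bfKinfty(i)$ to the \emph{assembly map}
\[
  \bfa \colon \bfT(A,\phi) \to \bfKinfty(A_{\phi}[t,t^{-1}]).
\]
This map is natural in the pair $(A,\phi)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A review of twisted Laurent rings over regular rings}\label{sec:review}

The results of this section are classical, and a reader who knows
Theorem~\ref{the:classical} can skip it. Let $\phi$ be an automorphism of a regular ring
$A$. Put $B = A_{\phi}[t,t^{-1}]$ and $C = A_{\phi}[t] \subseteq B$. Both rings are
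Noetherian by Hilbert's basis theorem~\cite[1.2.9 and~1.4.5]{MR}. The next lemma goes back
to~\cite{FH}, and we recall the standard argument.

\begin{lemma}\label{lem:B_regular}
  The ring $B$ is regular.
\end{lemma}
\begin{proof}
  Let the $B$-module $V$ be generated by a finitely generated $A$-submodule $W$. Put
  $W_n = \sum_{k=0}^n t^kW$. The kernels of the $\phi^n$-semilinear surjections
  $t^n \colon W \to W_n/W_{n-1}$ increase with $n$ and hence stabilize. So the flat
  dimensions of the $A$-modules $W_n/W_{n-1}$ have a common bound $d$. Passing to
  extensions and directed unions, we see that $V = \bigcup_n t^{-n}W_{2n}$ has flat
  dimension at most $d$ over $A$. The exact sequence
  $0 \to B \otimes_A V \to B \otimes_A V \to V \to 0$, whose first map is
  $b \otimes v \mapsto b \otimes v - bt \otimes t^{-1}v$, shows that $V$ has flat
  dimension at most $d+1$ over $B$. As $B$ is Noetherian, the same bound holds for the
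  projective dimension.
\end{proof}

Write $\calm(S)$ for the category of finitely generated modules over a unital Noetherian
ring $S$. An exact functor is called a \emph{$K$-equivalence} if it induces a weak
equivalence on the connective spectra $\bfK$. We use the following theorems of
Quillen~\cite{Quillen}.

\begin{itemize}
\item \emph{Additivity} (\S3). A short exact sequence $0 \to F' \to F \to F'' \to 0$ of
  exact functors gives $F_* = F'_* + F''_*$ on $K$-groups;
\item \emph{Resolution} (\S4). For regular $S$ the functor $\calp(S) \to \calm(S)$ is a
  $K$-equivalence;
\item \emph{D\'evissage} (\S5, Theorem~4). Consider a full subcategory of an abelian
  category that is closed under subobjects, quotients, and finite sums. Its inclusion is a
  $K$-equivalence if every object has a finite filtration with quotients in the
  subcategory;
\item \emph{Localization} (\S5, Theorem~5). For a Serre subcategory $\calt$ of an abelian
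  category $\calm$, the sequence $\bfK(\calt) \to \bfK(\calm) \to \bfK(\calm/\calt)$ is a
  homotopy cofiber sequence;
\item \emph{Filtered rings} (a case of \S6, Theorem~7). Let $S = \bigoplus_{n \ge 0} S_n$
  be a Noetherian graded ring. If $S$ is a flat right $S_0$-module and $S_0$ has finite
  flat dimension as a right $S$-module, then induction $\calm(S_0) \to \calm(S)$ is a
  $K$-equivalence.
\end{itemize}

\begin{theorem}\label{the:classical}
  For an automorphism $\phi$ of a regular ring $A$, the assembly map $\bfa$ is a weak
  equivalence.
\end{theorem}
\begin{proof}
  We follow the exercise in~\cite[\S6]{Quillen}. By~(K2) and Lemma~\ref{lem:B_regular} we
  may work with connective spectra. We use the model of~\cite[Section~1.3]{Wald85}, in
  which a natural isomorphism induces a homotopy and the identity induces the constant
  one.

  Let $\calm = \calm(C)$, and let $\calt \subseteq \calm$ consist of the modules killed by
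  a power of $t$. The functor $\ell = B \otimes_C -$ identifies $\calm/\calt$ with
  $\calm(B)$. The functors
  \[
    j \colon \calp(A) \to \calm, \; p \mapsto C^np,
    \qquad
    z \colon \calp(A) \to \calt, \; p \mapsto A^np,
  \]
  where $t$ acts by zero on $A^np$, are $K$-equivalences. For $z$ this follows from
  resolution and d\'evissage. For $j$ it follows from resolution and the theorem on
  filtered rings, since $C$ is a free right $A$-module and the right $C$-module $A = C/tC$
  has projective dimension at most one. There is a natural exact sequence
  \begin{equation}\label{characteristic_sequence}
    0 \to j(\phi(p)) \xrightarrow{\;\cdot t\;} j(p) \to z(p) \to 0.
  \end{equation}
  By additivity, $j$ and $z$ identify the map $K_n(\calt) \to K_n(\calm)$ with
  $\id - K_n(\phi)$. So the localization sequence is already a Wang sequence. It remains
  to keep track of the map $\bfa$.

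  Let $\cale$ be the exact category of injections $f \colon M_0 \to M_1$ in $\calm$ with
  cokernel in $\calt$. It contains $\calm$ as the identity maps. Form $\bfX$ by attaching
  the cylinder $\bfK(\cale) \wedge [0,1]_+$ to $\bfK(\calm)$, using $f \mapsto M_0$ and
  $f \mapsto M_1$ on the two ends and the projection on the subcylinder
  $\bfK(\calm) \wedge [0,1]_+$. Additivity, applied to
  $0 \to \id_{M_0} \to f \to (0 \to \cok f) \to 0$, shows that the cokernel functor
  induces a weak equivalence
  \[
    \bfX/\bfK(\calm) = \Sigma\bigl(\bfK(\cale)/\bfK(\calm)\bigr)
    \xrightarrow{\simeq} \Sigma\bfK(\calt).
  \]
  The isomorphisms $\ell(f)$ extend $\bfK(\ell)$ to a map
  $\bfx \colon \bfX \to \bfK(\calm(B))$.

  The functor $\calt \to \cale$, $M \mapsto (0 \to M)$, maps the mapping cone of
  $\bfK(\calt) \to \bfK(\calm)$ to $\bfX$. This map induces the identity on $\bfK(\calm)$
  and on $\Sigma\bfK(\calt)$, so it is a weak equivalence. Its composite with $\bfx$ is a
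  weak equivalence by localization. Hence so is $\bfx$.

  The first arrow of~\eqref{characteristic_sequence} is a functor $\calp(A) \to \cale$.
  Together with $j$ it defines a map $\bfT(A,\phi) \to \bfX$. This map is $\bfK(j)$ on the
  subspectrum $\bfK(\calp(A))$ and induces $\Sigma\bfK(z)$ on the quotient, so it is a
  weak equivalence as well. Its composite with $\bfx$ is given by the functor
  $p \mapsto B^np$ and the isomorphisms $\cdot\, t \colon B^n\phi(p) \to B^np$. That is,
  it is $\bfa$ followed by $\bfK(\calp(B)) \to \bfK(\calm(B))$. The last map is a weak
  equivalence by resolution, and the claim follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Blocks and their orbits}\label{sec:blocks}

\begin{theorem}\label{the:blocks}
  Let $A$ be a ring in which every element lies in $eA$ for some central idempotent $e$
  such that $eA$ is regular. Then:
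  \begin{enumerate}
  \item We have $K_n(A) = 0$ for $n \le -1$;
  \item For every automorphism $\phi$ of $A$, the assembly map
    $\bfa \colon \bfT(A,\phi) \to \bfKinfty(A_{\phi}[t,t^{-1}])$ is a weak equivalence.
  \end{enumerate}
\end{theorem}
\begin{proof}
  (i) Let $I$ be the set of non-zero central idempotents of $A$ that are not the sum of
  two orthogonal non-zero central idempotents. The rings $bA$ for $b \in I$ are the
  \emph{blocks} of $A$. For $b,b' \in I$ the decomposition $b = bb' + (b - bb')$ shows
  $bb' \in \{0,b\}$, and likewise $bb' \in \{0,b'\}$. So distinct elements of $I$ are
  orthogonal.

  Let $e$ be a central idempotent such that $eA$ is regular. Then $e$ is a finite sum of
  distinct elements of $I$. Otherwise repeated splitting would produce infinitely many
  orthogonal non-zero central idempotents in the Noetherian ring $eA$. We conclude
  \[
    A = \bigoplus_{b \in I} bA.
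  \]
  Each block is a direct factor of some regular ring $eA$ and hence regular. Now
  apply~(K1) and~(K2).
  \\[1mm]
  (ii) The automorphism $\phi$ permutes $I$. For an orbit $O \subseteq I$ put
  $A_O = \bigoplus_{b \in O} bA$. Then $A$ is the direct sum of the $\phi$-invariant rings
  $A_O$, and $B = A_{\phi}[t,t^{-1}]$ is the direct sum of the rings
  $(A_O)_{\phi}[t,t^{-1}]$. By~(K1) and naturality, $\bfa$ is up to weak equivalence the
  wedge of the assembly maps of the rings $A_O$. So we may assume that $I$ is a single
  orbit.

  If $I$ is finite, then $A$ is a finite product of regular rings, and
  Theorem~\ref{the:classical} applies.

  Suppose that $I$ is infinite. Fix $b \in I$, so that the $b_k = \phi^k(b)$ for
  $k \in \IZ$ are pairwise orthogonal and exhaust $I$. We show that in
  \begin{equation}\label{two_out_of_three}
    \bfKinfty(bA) \to \bfT(A,\phi) \xrightarrow{\bfa} \bfKinfty(B)
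  \end{equation}
  both the first map and the composite are weak equivalences.

  We have $K_n(A) = \bigoplus_{k \in \IZ} K_n(b_kA)$, and $K_n(\phi)$ maps each summand
  isomorphically onto the next. So $\id - K_n(\phi)$ is injective, and $K_n(bA)$ maps
  isomorphically onto its cokernel. By~\eqref{torus_sequence} the first map
  in~\eqref{two_out_of_three} is a weak equivalence.

  The composite is induced by the inclusion $\calp(bA) \to \calp(B)$. This functor is
  fully faithful, because $bBb = \bigoplus_k bAb_kt^k = bA$. The entries of any
  $p \in \calp(B)$ lie in $eBe$ for some finite sum $e$ of distinct $b_k$, so $p$ is a
  direct summand of a finite direct sum of objects $b_k$. Moreover $b_kt^k$ is an
  isomorphism $b_k \to b$ in $\calp(B)$ with inverse $bt^{-k}$. As $\calp(bA)$ is
  idempotent complete, the functor is an equivalence of categories.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
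\section{The Wang sequence for the Hecke algebra of a covirtually $\IZ$ group}
\label{sec:Wang_sequence}

Consider the data of Subsection~\ref{subsec:setup}, the Hecke algebras
$\calh(G) = \calh(G;R,\rho,\omega)$ and $\calh(L) = \calh(L;R,\rho|_L,\omega)$, and the
automorphism $\phi$ of~\eqref{phi}.

\begin{theorem}[Wang sequence]\label{the:Wang_sequence}
  Let $R$ be a regular ring containing $\IQ$. Then:
  \begin{enumerate}
  \item The assembly map $\bfa \colon \bfT(\calh(L),\phi) \to \bfKinfty(\calh(G))$ is a
    weak equivalence of non-connective spectra;
  \item There is an exact sequence, unbounded on the left,
    \begin{multline*}
      \cdots \to K_{n+1}(\calh(G)) \xrightarrow{\partial_{n+1}} K_n(\calh(L))
      \xrightarrow{\id - K_n(\phi)} K_n(\calh(L)) \xrightarrow{K_n(i)} K_n(\calh(G))
      \\
      \to \cdots \to K_0(\calh(L)) \xrightarrow{\id - K_0(\phi)} K_0(\calh(L))
      \xrightarrow{K_0(i)} K_0(\calh(G)) \to 0;
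    \end{multline*}
  \item The group $K_n(\calh(G))$ vanishes for $n \le -1$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  By Lemma~\ref{lem:central_idempotents} we can apply Theorem~\ref{the:blocks} to
  $A = \calh(L)$. In view of Lemma~\ref{lem:Laurent} this gives~(i). It also gives
  $K_n(\calh(L)) = 0$ for $n \le -1$, so~(ii) and~(iii) follow
  from~\eqref{torus_sequence}.
\end{proof}

\begin{remark}
  Theorem~9.1 of~\cite{BL-Hecke} is stated with $\phi^{-1}$ in place of $\phi$. That is
  Theorem~\ref{the:Wang_sequence} for the element $g_0^{-1}$ in place of $g_0$. The range
  $n \le 1$ printed in its third assertion is a misprint for $n \le -1$, compare the
  introduction of~\cite{BL-Hecke}. The additional assumption made there, that $N$ is
  locally central, has been removed by Subsection~\ref{subsec:discarding}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
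\end{document}
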